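# Capacity of Large MISO Interference Networks: Beamforming, Alignment and a Transition at Unit Load

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the multiple-input single-output (MISO) interference channel with $K$ users, $N$ antennas per transmitter and i.i.d. Rayleigh fading, in the limit $K,N\to\infty$, $K/N\to\beta$. We prove a converse that holds for all codes and decoders, and use it to determine the per-user capacity in three regimes.

For every $\beta<1$ and every sufficiently large signal-to-noise ratio (SNR) $P$, beamforming with single-user decoding achieves capacity, even on a static channel. For $\beta\ge1$ we determine the fast-fading capacity up to a term that vanishes as $P\to\infty$. Overloading costs only $\log\log P$ for $\beta>1$, and $\frac12\log\log P$ for $\beta=1$, plus explicit constants. For every $\beta>1/2$ and sufficiently small $P$, the fast-fading capacity is exactly $\frac12\log(1+2P)$. The last two results are attained by a scheme that spends power on extra beams whose only purpose is to align interference.

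## 1 Introduction

The secondary links of a multi-antenna cognitive radio network form a MISO interference channel. Tajer, Prasad and Wang [1] studied max-min fair beamforming for this channel. They solved the problem for single-user decoding and found that stronger decoders lead to non-convex designs. Behind their comparison of decoders lies a more basic question. When is beamforming with single-user decoding the best of all communication strategies, and what should replace it when it is not?

Much is known within the class of beamforming schemes. Rank-one transmission is optimal for Gaussian inputs with single-user decoding [2], and the large-system performance of coordinated beamforming was computed in [3]. Much less is known about capacity. For two users, it is known within a constant gap [4], and the sum capacity is known under low interference [5]. For $K>N$ users on time-varying channels, interference alignment [6] gives $N/(N+1)$ degrees of freedom per user [7], but this does not determine the rate at any given SNR.

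The closest results concern single-antenna networks. Ergodic alignment [8] achieves $\frac12\log(1+2\,\mathrm{SNR})$, which is optimal in phase-fading networks with enough bottleneck links, that is, cross links as strong as direct ones [9, 10]. Under Rayleigh fading and uniform power it is optimal within a constant gap [11]. Bottleneck arguments do not carry over to large arrays, since a matched beam reaches an unintended receiver with only about $1/N$ of its gain.

We answer the question for large Rayleigh networks at high SNR for every load, and at low SNR for every load above $1/2$. To our knowledge these are the first matching bounds for MISO interference networks in which users outnumber antennas by a constant factor.

The converse has two parts. First, we show that suitable side information makes the sum of many arbitrary codewords as harmful as Gaussian noise. This step projects the score onto independent summands, as in work on the entropic central limit theorem [12], and chooses the quality of the side information by averaging, as in [13]. It needs no Poincaré inequality, unlike the dimension-free theorem of [14]. Second, we show that any signal that reaches its own receiver must leave a corresponding amount of leakage at the others, measured in singular values. This reduces the converse to an inequality in three real variables.

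Section 2 gives the model and Section 3 states the results. Section 4 constructs the beamformers, Section 5 proves the converse, and Section 6 lists what remains open. Three proofs are deferred to the appendices.

## 2 System Model

In slot $t$, receiver $k$ observes

$$y_k(t)=\sum_{j=1}^K h_{kj}(t)\,x_j(t)+G_k(t),$$

where $x_j(t)\in\mathbb C^N$ and the noise samples $G_k(t)$ are i.i.d. $\mathcal{CN}(0,1)$. The rows $h_{kj}\in\mathbb C^{1\times N}$ have i.i.d. $\mathcal{CN}(0,1/N)$ entries. Under *fast fading* they are drawn afresh in each slot. On a *static* channel they are drawn once.

Each transmitter knows only its own message, and the average total power is at most $KP$. All nodes know the channel. The converse allows noncausal knowledge, whereas our schemes use only causal knowledge. Logarithms are natural.

Write $h_j=h_{jj}$. Let $H_j$ be the $(K-1)\times N$ matrix with rows $h_{kj}$, $k\ne j$, and let $M_j=H_j^*H_j$. As $N\to\infty$ with $K/N\to\beta\in(0,\infty)$, the spectral distribution of $M_j$ converges to the Marchenko–Pastur law $F_\beta$. This law has mean $\beta$, an atom $(1-\beta)_+$ at zero, and right edge

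$$L=(1+\sqrt\beta)^2 .$$

For $\xi\ge0$ let $g(\xi)=\int(1+\xi x)^{-1}dF_\beta(x)$. It is the positive solution of

$$\xi g^2+\big(1+(\beta-1)\xi\big)g=1. \tag{1}$$

**Lemma 1** *Fix $\delta>0$, an integer $d\ge1$ and a continuous function $\varphi$. With probability tending to one, the following hold for all users simultaneously.*

1. *The $d+1$ largest eigenvalues of $M_j$ lie in $[L-\delta,L+\delta]$.*
2. *$|h_j\varphi(M_j)h_j^*-\int\varphi\,dF_\beta|\le\delta$.*
3. *Let $q_j$ be a prescribed function of $(M_j,h_j)$ with $H_jq_j\neq0$, and let $u_{kj}$ be the entries of $H_jq_j/|H_jq_j|$. Then $|u_{kj}|^2\le4(\log K)/K$, and $|\sum_{j\ne k}|u_{kj}|^2-1|\le\delta$ for every $k$.*

*Moreover, $\Lambda=\max_j(\|H_j\|^2+|h_j|^2)$ has bounded expectation.*

*Proof:* Parts 1 and 2 and the last claim follow from the Marchenko–Pastur theorem, convergence of the largest eigenvalue, and Gaussian concentration [15, 16]. The failure probabilities are exponentially small in $N$, so a union bound over $j$ applies.

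The law of $H_j$ is invariant under left multiplication by unitary matrices. Hence the vectors in part 3 are independent and uniform on the sphere, and $\Pr(|u_{kj}|^2>x)=(1-x)^{K-2}$. Bernstein's inequality and a union bound finish the proof. ∎

## 3 Problem Statement and Main Results

Let $C_{K,N}(P)$ be the sum capacity divided by $K$. We write $C(\beta,P)$ for its large-system limit under fast fading. The limit $N\to\infty$ is always taken first, with $P$ fixed.

Our schemes give all users the same rate and the same power. All results therefore hold equally for the max-min rate, and under individual power constraints.

**Theorem 1** *For every $\beta<1$ there is $P_1(\beta)$ such that, for all $P\ge P_1(\beta)$,*

$$C(\beta,P)=\log\big(1+Pg(P)\big).$$

*On a static channel, $C_{K,N}(P)$ converges in probability to the same value. In both cases regularized zero-forcing with single-user decoding is optimal.*

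**Theorem 2** *As $P\to\infty$, both the upper and the lower large-system limit of the fast-fading capacity $C_{K,N}(P)$ equal*

$$\begin{cases}\log P-\tfrac12\log\log P+\tfrac12\log\dfrac2e+o(1), & \beta=1,\\[2mm] \log P-\log\log P+\log\dfrac{\sqrt\beta+1}{e(\sqrt\beta-1)}+o(1), & \beta>1.\end{cases}$$

*Proof of Theorems 1 and 2:* See Appendix B. ∎

**Theorem 3** *We have $C(\beta,P)=\frac12\log(1+2P)$ in each of the following cases:*

1. *$\beta>1/2$ and $P\le P_0(\beta)$, for some $P_0(\beta)>0$;*
2. *$P<7/2$ and $\beta\ge\beta_0(P)$, for some finite $\beta_0(P)$.*

*Proof:* See Appendix C, which gives an explicit sufficient condition. ∎

**Remark 1** In the regime of Theorem 1, the single-user-decoding design of [1] attains the Shannon limit, since regularized zero-forcing is one of its feasible points. Group decoding, rate splitting and lattice codes cannot improve the limiting rate.

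For $\beta>1$, zero-forcing serves only $N$ users at a time and has pre-log $1/\beta$ per user, while the capacity has pre-log one. At low SNR, regularized zero-forcing gives $P-(\beta+\frac12)P^2+O(P^3)$, while $\frac12\log(1+2P)=P-P^2+O(P^3)$. This explains the threshold $1/2$ in Theorem 3.

**Remark 2** Suppose there are $M_p$ primary receivers with independent Rayleigh channels and zero interference margins, where $M_p/N\to\alpha<1$. As in [1], primary transmissions are counted as noise. Each secondary transmitter is then confined to a subspace of dimension $N-M_p$, on which its secondary channels are again i.i.d. Gaussian. Theorems 1–3 apply with $(\beta,P)$ replaced by $(\beta/(1-\alpha),(1-\alpha)P)$.

## 4 Beamformer Design

For $\xi\ge0$ define

$$q_j=(I+\xi M_j)^{-1}h_j^*,\qquad \ell^2=\int\frac{x\,dF_\beta(x)}{(1+\xi x)^2}. \tag{2}$$

By Lemma 1, uniformly in $j$ and in probability,

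$$|H_jq_j|^2\to\ell^2,\qquad h_jq_j=|q_j|^2+\xi|H_jq_j|^2\to g(\xi). \tag{3}$$

### 4.1 Single-Slot Beamformers

**Lemma 2** *The rate $\log(1+Pg(P))-o(1)$ is achievable under fast fading. It is also achievable on a static channel with probability tending to one.*

*Proof:* Take $\xi=P$ and scale $q_j$ to power $P$. By (3) and part 3 of Lemma 1, every signal-to-interference-plus-noise ratio tends to

$$\frac{Pg(P)^2}{\lim|q_j|^2+P\ell^2}=Pg(P).$$ ∎

### 4.2 Aligned Beamformers

The next scheme sends $d$ symbols per user in $d+1$ slots and confines all interference to one dimension. The grouping of slots follows ergodic alignment [8]. We match only the leakage of the beams actually used, rather than whole channel matrices. This lets us generate the leakage needed for alignment along the strongest directions of $H_j$, where it costs the least power.

**Lemma 3** *Under fast fading, for every integer $d\ge1$, the rate $R_d-o(1)$ is achievable, where*

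$$R_d=\frac d{d+1}\log\left(1+\frac{d+1}d\,P\,g\Big(\frac{d-1}L\Big)\right).$$

*Proof:* Put $\xi=(d-1)/L$ and $g=g(\xi)$. We omit the index $j$ where possible.

*Beams.* Let $w_1=\ell q/|Hq|$. Within the span of the top $d+1$ eigenvectors of $M$, the conditions $hw=0$ and $q^*Mw=0$ leave at least $d-1$ dimensions. Choose $w_2,\dots,w_d$ there, as functions of $(M,h)$, so that the vectors $Hw_i$ are orthogonal and have length $\ell$. By Lemma 1, $|w_i|^2\le\ell^2/L+o(1)$ for $i\ge2$. By (3), the matrix $W=[w_1,\dots,w_d]$ satisfies

$$(HW)^*HW=\ell^2I,\qquad hW=(g+o(1),0,\dots,0),\qquad \|W\|_F^2\le g+o(1). \tag{4}$$

We use only slots in which (4) holds for all users within a fixed small tolerance. The fraction of such slots tends to one. Given $(M,h)$, the matrix $HW/\ell$ is a uniformly distributed orthonormal $d$-frame.

*Grouping.* Let the unit rows $e_0,\dots,e_d\in\mathbb C^{1\times d}$ form a regular simplex, so that

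$$\sum_i e_i=0,\qquad \sum_i e_i^*e_i=\frac{d+1}dI.$$

Let $O_i$ be a unitary matrix with first row $e_i$. Assign the roles $i=0,\dots,d$ to the slots cyclically.

Partition the compact set of possible tuples $(H_jW_jO_i)_{j\le K}$ into finitely many cells of diameter at most $\eta$. Label each slot by its cell. Since the frames are uniform, the distribution of the label does not depend on the role.

The $r$th slots with a given label, one of each role, form a group. By the law of large numbers, all but a vanishing fraction of the used slots belong to complete groups. The group of a slot is known as soon as its channel is observed.

*Transmission.* In each group, transmitter $j$ uses one Gaussian code symbol $u_j\in\mathbb C^d$ with covariance $(P/g-o(1))I$. In the slot with role $i$ it sends $W_jO_iu_j$. By (4), the power constraint holds.

In that slot, receiver $k$ obtains the desired term $(g+o(1))e_iu_k$. Its interference is the same in all $d+1$ slots, up to an error whose power vanishes as $\eta\to0$ with $K$ fixed. The receiver projects onto the orthogonal complement of the all-ones vector. This leaves a $d\times d$ channel with singular values $(g+o(1))\sqrt{(d+1)/d}$ and arbitrarily weak interference. Single-user decoding gives $(d+1)R_d-o(1)$ nats per group. ∎

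## 5 A Converse for Arbitrary Codes

For $\xi\ge0$ define

$$\lambda=\xi+\frac1L,\qquad \kappa^2=\lambda^2\int\frac{x\,dF_\beta}{(1+\xi x)^2},\qquad \omega^2=\int\frac{(1-x/L)\,dF_\beta}{(1+\xi x)^2}.$$

Then

$$\kappa^2=-\lambda^2g'(\xi),\qquad \kappa^2/\lambda+\omega^2=g(\xi). \tag{5}$$

Call $\psi:[0,\infty)\to[0,\infty)$ *admissible* if $\psi(0)=0$, $\psi$ is convex, and $x\mapsto\psi(\sqrt x)$ is concave. Put

$$f(a,s)=\log\Big(1+\frac{s^2}{1+a^2}\Big).$$

**Theorem 4** *Let $\xi,\mu,c\ge0$ and let $\psi$ be admissible. Suppose that for all $a,\bar a,b\ge0$,*

$$f(a,\kappa\bar a+\omega b)\le c+\mu\Big(\frac{a^2}L+b^2\Big)+\psi(\bar a)-\psi(a). \tag{6}$$

*Then $\limsup C_{K,N}(P)\le c+\mu P$ under fast fading. On a static channel, $C_{K,N}(P)\le c+\mu P+o(1)$ with probability tending to one.*

In (6), $a$ represents the interference amplitude in one dimension at a receiver. The desired amplitude has a part $\kappa\bar a$ that is tied to leakage and a part $\omega b$ that is not. The rest of this section proves the theorem. All $o(1)$ terms are uniform in the code and its blocklength.

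### 5.1 Typical Slots

Fix $\delta>0$ and put $\kappa_1=(1+\delta)\kappa$ and $\omega_1=(1+\delta)\omega$. Choose $L'\in(L,(1+\delta)L)$ so close to $L$ that the values of $\kappa,\omega$ computed with $L'$ in place of $L$ are below $\kappa_1,\omega_1$.

With $q_j$ as in (2), set

$$T_j=I-M_j/L',\qquad v_j=(\xi+1/L')H_jq_j.$$

Since $h_j^*=T_jq_j+H_j^*v_j$, every $x\in\mathbb C^N$ satisfies

$$h_jx=v_j^*H_jx+q_j^*T_jx. \tag{7}$$

Call a slot *typical* if, for all $j$ and $k$, we have $T_j\succeq0$, $q_j^*T_jq_j\le\omega_1^2$, and

$$\sum_{k\ne j}|v_{kj}|^2\le\kappa_1^2,\qquad \sum_{j\ne k}|v_{kj}|^2\le\kappa_1^2,\qquad |v_{kj}|^2\le\frac{4\kappa_1^2\log K}K. \tag{8}$$

By Lemma 1, a slot is typical with probability tending to one. In a typical slot, the Cauchy–Schwarz inequality gives

$$|q_j^*T_jx|^2\le\omega_1^2\big(|x|^2-|H_jx|^2/L'\big). \tag{9}$$

By Fano's inequality, it suffices to bound the sum of the input-output mutual informations, conditioned on the whole channel sequence. Given that sequence, the inputs are independent.

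Let $p(t)$ be the conditional power per user in slot $t$. An atypical slot adds at most its output entropy minus its noise entropy. Averaged over the receivers, this is at most

$$\log(1+\Lambda(t)p(t))\le\sqrt{\Lambda(t)}+\sqrt{p(t)}.$$

Hence all atypical slots together contribute at most $\sqrt{\Pr(\text{atypical})}\,(\sqrt{\mathbb E\Lambda}+\sqrt P)=o(1)$ to the per-user rate. On a typical static channel there are no such slots.

Now fix the channel sequence and keep its $n$ typical slots. Identify $\mathbb C^n$ with $\mathbb R^D$, $D=2n$, and multiply all signals by $\sqrt2$, so that the noise is standard Gaussian. Then

$$Y_k=S_k+\sum_{j\ne k}Z_{kj}+G_k,$$

where $S_k$ is the desired signal and $Z_{kj}$ is the leakage from transmitter $j$. Let $X_j$ be the input and put $\mathcal E=\sum_j\mathbb E|X_j|^2$.

Let $V_{kj}$ be the operator that multiplies slot $t$ by $\overline{v_{kj}(t)}$. By (7) and (9),

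$$S_j=\sum_{k\ne j}V_{kj}Z_{kj}+B_j,\qquad \mathbb E|B_j|^2\le\omega_1^2\Big(\mathbb E|X_j|^2-\frac1{L'}\sum_{k\ne j}\mathbb E|Z_{kj}|^2\Big). \tag{10}$$

In particular, $\sum_k\mathbb E|Z_{kj}|^2\le L'\,\mathbb E|X_j|^2$.

### 5.2 From Codes to Covariances

**Lemma 4** *Let $(Z_j,U_j)$ be at most $K$ independent pairs, where $Z_j\in\mathbb R^D$ has finite second moment. Let $G$ and the $G_j'$ be independent standard Gaussian vectors, independent of these pairs. For an integer $m\ge1$ put*

$$\Sigma'=\sum_j\mathbb E\operatorname{Cov}\big(Z_j\mid U_j,\sqrt m\,Z_j+G_j'\big),\qquad \epsilon^2=\frac1m+\frac K{m^2}.$$

*Then, with $U=(U_j)_j$,*

$$h\Big(G+\sum_jZ_j\,\Big|\,U\Big)-h(G)\ge\frac12\log\det(I+\Sigma')-\frac{\operatorname{tr}\Sigma'}{2K}-\epsilon D\log K.$$

*Proof:* See Appendix A. ∎

We give each receiver two kinds of side information.

*Side information about the interferers.* Let $U_{kj}=\sqrt\sigma Z_{kj}+G_{kj}$, with fresh standard Gaussian noises $G_{kj}$. Put

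$$\hat Z_{kj}=\mathbb E[Z_{kj}\mid U_{kj}],\qquad \tilde Z_{kj}=Z_{kj}-\hat Z_{kj},\qquad \Sigma_k(\sigma)=\sum_{j\ne k}\mathbb E\tilde Z_{kj}\tilde Z_{kj}^{\mathsf T}.$$

The matrices $\Sigma_k(\sigma)$ decrease with $\sigma$, and their traces sum to at most $L'\mathcal E$. Take $m=\lceil K^{2/3}\rceil$ and $r=\lceil K^{1/6}\rceil$. Then some $\sigma\in\{m,2m,\dots,rm\}$ satisfies

$$\sum_k\operatorname{tr}\big(\Sigma_k(\sigma)-\Sigma_k(\sigma+m)\big)\le L'\mathcal E/r.$$

Fix this $\sigma=O(K^{5/6})$ and write $\Sigma_k=\Sigma_k(\sigma)$. Receiver $k$ is given $U_k=(U_{kj})_{j\ne k}$.

Two Gaussian observations at SNRs $\sigma$ and $m$ are equivalent to one at SNR $\sigma+m$. Thus Lemma 4 applies at receiver $k$ with $\Sigma'=\Sigma_k(\sigma+m)$ and $\epsilon=O(K^{-1/6})$. The function $\log\det(I+\cdot)$ increases by at most the increase in trace, so

$$\sum_k\Big[h\Big(G_k+\sum_jZ_{kj}\,\Big|\,U_k\Big)-h(G_k)\Big]\ge\frac12\sum_k\log\det(I+\Sigma_k)-o(KD+\mathcal E). \tag{11}$$

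*Side information about the desired signal.* Form a random set $\mathcal A_j$ by including each $k\ne j$ independently with probability $\tau=K^{-11/12}$. Receiver $j$ is given $A_j=(\mathcal A_j,(U_{kj})_{k\in\mathcal A_j})$. This reveals little:

$$\sum_jI(X_j;A_j)\le\tfrac12\sigma\tau L'\mathcal E=o(\mathcal E). \tag{12}$$

Nevertheless, it lets the receiver estimate the part of (10) that is carried by the $\hat Z_{kj}$. Define

$$\tilde S_j=S_j-\frac1\tau\sum_{k\in\mathcal A_j}V_{kj}\hat Z_{kj},\qquad Q_j=\mathbb E\tilde S_j\tilde S_j^{\mathsf T}.$$

Then

$$\tilde S_j=\sum_{k\ne j}V_{kj}\tilde Z_{kj}+B_j+E_j, \tag{13}$$

where $E_j=\sum_k(1-\tau^{-1}1\{k\in\mathcal A_j\})V_{kj}\hat Z_{kj}$. The coefficients in this sum are independent and centered, with variance at most $1/\tau$. Hence (8) gives

$$\sum_j\mathbb E|E_j|^2\le\frac{4\kappa_1^2\log K}{\tau K}L'\mathcal E=o(\mathcal E). \tag{14}$$

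Since $U_k$ is independent of $(X_k,A_k)$,

$$I(X_k;Y_k)\le I(X_k;A_k)+h(Y_k\mid A_k,U_k)-h\Big(G_k+\sum_jZ_{kj}\,\Big|\,U_k\Big).$$

Subtracting a function of $(A_k,U_k)$ from $Y_k$ leaves $\tilde S_k+\sum_j\tilde Z_{kj}+G_k$. Its second-moment matrix is $I+\Sigma_k+Q_k$. The Gaussian maximum-entropy bound, (11) and (12) now yield

$$\sum_kI(X_k;Y_k)\le\frac12\sum_k\log\frac{\det(I+\Sigma_k+Q_k)}{\det(I+\Sigma_k)}+o(KD+\mathcal E). \tag{15}$$

### 5.3 From Covariances to Scalars

Let $Q_j$ have orthonormal eigenvectors $y_{ji}$ with eigenvalues $s_{ji}^2$, in increasing order. Let $\Sigma_k$ have orthonormal eigenvectors $o_{kl}$ with eigenvalues $a_{kl}^2$, in decreasing order.

Fiedler's inequality [17] states that the determinant of a sum of two positive semidefinite matrices is at most the product obtained by adding their eigenvalues in opposite orders. Therefore

$$\log\frac{\det(I+\Sigma_k+Q_k)}{\det(I+\Sigma_k)}\le\sum_{i=1}^Df(a_{ki},s_{ki}). \tag{16}$$

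Put $\chi_{ji}=\langle y_{ji},\tilde S_j\rangle/s_{ji}$, or zero if $s_{ji}=0$. For fixed $j$, the nonzero $\chi_{ji}$ are orthonormal in $L^2$. For $k\ne j$ define

$$p_{ji,kl}=\frac{\langle y_{ji},V_{kj}o_{kl}\rangle^2}{\kappa_1^2},\qquad z_{ji,kl}=\big|\mathbb E\,\chi_{ji}\langle o_{kl},\tilde Z_{kj}\rangle\big|,$$

and set both to zero for $k=j$. The first two inequalities in (8), and Bessel's inequality, give

$$\sum_{k,l}p_{ji,kl}\le1,\qquad \sum_{j,i}p_{ji,kl}\le1,\qquad \sum_{j,i}z_{ji,kl}^2\le a_{kl}^2. \tag{17}$$

Insert (13) into the identity $s_{ji}=\mathbb E\,\chi_{ji}\langle y_{ji},\tilde S_j\rangle$. This gives

$$s_{ji}\le\kappa_1\bar a_{ji}+\omega_1b_{ji}+e_{ji},$$

where

$$\bar a_{ji}=\sum_{k,l}\sqrt{p_{ji,kl}}\,z_{ji,kl},\qquad b_{ji}^2=\frac{\mathbb E\langle y_{ji},B_j\rangle^2}{\omega_1^2},\qquad e_{ji}^2=\mathbb E\langle y_{ji},E_j\rangle^2.$$

By (10), (14) and the Cauchy–Schwarz inequality,

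$$\sum_{j,i}\Big(\frac{a_{ji}^2}{L'}+b_{ji}^2\Big)\le\mathcal E,\qquad \sum_{j,i}e_{ji}=o(KD+\mathcal E). \tag{18}$$

Now apply Jensen's inequality twice, using (17). The first step uses the convexity of $\psi$, and the second uses the concavity of $\psi(\sqrt{\cdot})$. Missing weight is placed at zero, and terms with $p=0$ are omitted:

$$\sum_{j,i}\psi(\bar a_{ji})\le\sum_{j,i,k,l}p_{ji,kl}\,\psi\Big(\frac{z_{ji,kl}}{\sqrt{p_{ji,kl}}}\Big)\le\sum_{k,l}\psi(a_{kl}). \tag{19}$$

The function $f$ is increasing and 1-Lipschitz in $s$, and $f(a,(1+\delta)s)\le f(a,s)+2\delta$. Hence

$$f(a_{ji},s_{ji})\le f(a_{ji},\kappa\bar a_{ji}+\omega b_{ji})+2\delta+e_{ji}.$$

Apply (6) to each term and sum. By (19), the $\psi$ terms contribute at most zero. Combining (15), (16) and (18), we obtain

$$\sum_kI(X_k;Y_k)\le\tfrac12(c+2\delta)KD+\tfrac12(1+\delta)\mu\mathcal E+o(KD+\mathcal E).$$

If the full blocklength is $n_0$, then $D\le2n_0$ and the mean of $\mathcal E$ is at most $2n_0KP$. Average over the channel, divide by $Kn_0$, and let $N\to\infty$ and then $\delta\to0$. This proves Theorem 4. ∎

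## 6 Conclusions

At high SNR, large MISO interference networks change character at unit load. Below it, beamforming with single-user decoding is exactly optimal. Above it, fast-fading networks retain full pre-log and lose $\log\log P$ plus an explicit constant. All the optimal schemes use linear precoding and single-user decoding.

We have not determined the capacity for all pairs $(\beta,P)$, nor the static capacity for $\beta\ge1$. Theorem 4 gives upper bounds in these cases, but we do not claim that they are tight. As with ergodic alignment in general, the scheme of Section 4.2 has a very long delay.

## A Proof of Lemma 4

Fix $t\ge1$ and put $T=\sqrt t\,G+\sum_jZ_j$. Let

$$\rho=-\nabla\log p(T\mid U)=\frac1t\,\mathbb E[\sqrt t\,G\mid T,U],\qquad J=\mathbb E\rho\rho^{\mathsf T}.$$

Then $\mathbb E\rho=0$ and $\operatorname{tr}J\le D/t$. We first show that

$$\operatorname{tr}J\le\operatorname{tr}(tI+\Sigma')^{-1}+2\epsilon D/t. \tag{20}$$

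Write $\sqrt t\,G=G^1+\dots+G^m$, with i.i.d. $G^l\sim\mathcal N(0,(t/m)I)$. Let $\mathcal B_j=(Z_j,U_j)$, and consider the Hoeffding components

$$\rho_j=\mathbb E[\rho\mid\mathcal B_j],\qquad \rho^l=\mathbb E[\rho\mid G^l],\qquad \rho_j^l=\mathbb E[\rho\mid\mathcal B_j,G^l]-\rho_j-\rho^l.$$

They are mutually orthogonal. By symmetry in $l$,

$$\sum_j\mathbb E|\rho_j^1|^2\le\frac D{tm}.$$

Symmetry also gives $\mathbb E[G^1\mid T,U]=(t/m)\rho$, so the linear part of $\rho^1$ is $JG^1$. Moreover, $\rho^1$ is obtained by conditioning $\mathbb E[\rho\mid G]$ on $G^1$. This multiplies the squared norm of the Hermite component of degree $i$ by $m^{-i}$. Hence

$$\mathbb E|\rho^1-JG^1|^2\le\frac D{tm^2}.$$

The remainders $r_j=\rho_j^1+\rho^1-JG^1$ therefore satisfy

$$\sum_j\mathbb E|r_j|^2\le\epsilon^2D/t. \tag{21}$$

Let $\mathcal F_j$ be the $\sigma$-field generated by $U_j$ and $Z_j+G^1$. Since $\rho$ is a function of $(T,U)$, the vector

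$$\rho_j-JZ_j+r_j=\mathbb E[\rho\mid\mathcal B_j,G^1]-J(Z_j+G^1) \tag{22}$$

is $\mathcal F_j$-measurable. Define

$$\check Z_j=Z_j-\mathbb E[Z_j\mid\mathcal F_j],\qquad \Sigma^\circ=\sum_j\operatorname{Cov}\check Z_j,\qquad A=(tI+\Sigma^\circ)^{-1}.$$

The observation $Z_j+G^1$ has SNR $m/t\le m$, so $\Sigma^\circ\succeq\Sigma'$.

The vectors $\zeta_j=\mathbb E[\check Z_j\mid\mathcal B_j]$ are centered, mutually independent and independent of $G$. Also $\operatorname{Cov}\zeta_j\preceq\operatorname{Cov}\check Z_j$. Thus the test vector $w=A(\sqrt t\,G+\sum_j\zeta_j)$ satisfies $\mathbb E|w|^2\le\operatorname{tr}A$.

Since $\check Z_j$ is orthogonal to (22),

$$\mathbb E\langle\rho,A\zeta_j\rangle=\mathbb E\langle\rho_j,A\check Z_j\rangle=\operatorname{tr}(JA\operatorname{Cov}\check Z_j)-\mathbb E\langle r_j,A\check Z_j\rangle.$$

In addition, $\mathbb E\langle\rho,A\sqrt t\,G\rangle=t\operatorname{tr}(JA)$. Add these identities, and use (21) together with $\operatorname{tr}(A\Sigma^\circ A)\le D/t$. This gives

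$$\operatorname{tr}J-\epsilon D/t\le\mathbb E\langle\rho,w\rangle\le\tfrac12(\operatorname{tr}J+\operatorname{tr}A),$$

which proves (20).

By de Bruijn's identity, the nonnegative function $h(T\mid U)-h(\sqrt t\,G)$ has derivative $\frac12(\operatorname{tr}J-D/t)$ in $t$. Integrate over $1\le t\le K$ and use (20). The value of this function at $t=1$ is then at least

$$\tfrac12\log\det(I+\Sigma')-\tfrac12\log\det(I+\Sigma'/K)-\epsilon D\log K.$$

Finally, $\log\det(I+\Sigma'/K)\le\operatorname{tr}\Sigma'/K$. ∎

## B Proof of Theorems 1 and 2

By (1) and (5), as $\xi\to\infty$:

| | $g(\xi)$ | $\kappa^2$ | $\omega^2$ |
|---|---|---|---|
| $\beta<1$ | $\to1-\beta$ | $\to\beta/(1-\beta)$ | $\to1-\beta$ |
| $\beta=1$ | $\sim\xi^{-1/2}$ | $\sim\frac12\xi^{1/2}$ | $\sim\frac12\xi^{-1/2}$ |
| $\beta>1$ | $\sim1/((\beta-1)\xi)$ | $\to1/(\beta-1)$ | $O(\xi^{-2})$ |

For $\theta,\mu>0$, take the admissible function $\psi(x)=\theta\kappa x$ and define

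$$\Phi(a,s)=f(a,s)-\theta s+\theta\kappa a-\mu a^2/L,\qquad a,s\ge0.$$

Since $\theta\omega b\le\mu b^2+\theta^2\omega^2/(4\mu)$, inequality (6) holds with $c=\sup\Phi+\theta^2\omega^2/(4\mu)$. Thus

$$\limsup C_{K,N}(P)\le\sup\Phi+\frac{\theta^2\omega^2}{4\mu}+\mu P. \tag{23}$$

Put $Q=4/\theta^2$ and $\epsilon=(1+\kappa)\theta$. For $x\ge0$,

$$\log(1+x^2)-zx\le2\log(1+x)-zx\le\begin{cases}2\log(2/z)-2+z,&0<z\le2,\\0,&z\ge2.\end{cases}$$

Apply this with $x=s/\sqrt{1+a^2}$ and $z=\theta\sqrt{1+a^2}\le\theta(1+a)$. We obtain

$$\Phi(a,s)\le\begin{cases}\log Q-2+\theta+\epsilon a-\log(1+a^2),&1+a^2\le Q,\\ \kappa^2L/(\mu Q),&1+a^2>Q.\end{cases} \tag{24}$$

In both applications below, $\epsilon\to0$ and $\log Q-2(1+\kappa)\to\infty$ as $P\to\infty$. It follows that, uniformly in $a$,

$$\epsilon a-\log(1+a^2)\le\begin{cases}o(1),&0\le a\le\sqrt Q,\\-\log(5/4)+o(1),&1/2\le a\le\sqrt Q.\end{cases} \tag{25}$$

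This is immediate on $[0,2]$. On $[2,\sqrt Q]$, the left side is at most the convex function $\epsilon a-2\log a$. Its endpoint values are $2\epsilon-\log4$ and $2(1+\kappa)-\log Q$.

**Proof of Theorem 2.** Fix $\delta>0$ and take

$$\xi=\tfrac12\log P,\qquad \mu=\frac1P,\qquad Q=\frac{(1+\delta)\kappa^2LP}{\log P}.$$

Then $\kappa=O((\log P)^{1/4})$ and $\log Q\sim\log P$. The second case of (24) equals $(\log P)/(1+\delta)$, which is below $\log Q-2$ for large $P$. By (23)–(25),

$$\limsup C_{K,N}(P)\le\log Q-1+\frac{\omega^2P}Q+o(1).$$

For $\beta>1$, we have $\omega^2P/Q\to0$ and

$$\kappa^2L\to\frac L{\beta-1}=\frac{\sqrt\beta+1}{\sqrt\beta-1}.$$

For $\beta=1$, we have $L=4$ and

$$Q\sim(1+\delta)P\sqrt{2/\log P},\qquad \frac{\omega^2P}Q\to\frac1{2(1+\delta)}.$$

Letting $\delta\to0$ gives both upper bounds.

For the lower bounds, use Lemma 3. If $\beta>1$, take $d=\lceil\log P\rceil$, which gives

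$$R_d=\log\frac{LP}{(\beta-1)\log P}-1+o(1).$$

If $\beta=1$, take $d=\lceil2\log P\rceil$, which gives

$$R_d=\log\big(P\sqrt{2/\log P}\big)-\tfrac12+o(1).$$

These match the upper bounds. ∎

**Proof of Theorem 1.** By Lemma 2, only the converse is needed. Take $\xi=P$.

On the ellipse $a^2/L+b^2=P$, we have $P(1+a^2)=\lambda a^2+b^2$. By (5) and the Cauchy–Schwarz inequality, the maximum of $f(a,\kappa a+\omega b)$ on this ellipse is $\log(1+Pg(P))$. It is attained at a point $(a_*,b_*)$ proportional to $(\kappa/\lambda,\omega)$. Put $s_*=\kappa a_*+\omega b_*$. As $P\to\infty$,

$$a_*=O(P^{-1/2}),\qquad b_*\sim\sqrt P,\qquad s_*\sim\sqrt{(1-\beta)P}.$$

Let $\theta=\partial_sf(a_*,s_*)$, and let $\mu$ be the Lagrange multiplier of the constraint. Thus

$$\theta\omega=2\mu b_*,\qquad \theta\kappa+\partial_af(a_*,s_*)=2\mu a_*/L.$$

Consequently, $(a_*,s_*)$ is a stationary point of $\Phi$, and

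$$\Phi(a_*,s_*)+\frac{\theta^2\omega^2}{4\mu}+\mu P=f(a_*,s_*)=\log(1+Pg(P)).$$

By (23), it remains to show that this point maximizes $\Phi$ when $P$ is large. We have $\theta\sim2/s_*$, $\mu\sim1/P$ and $\Phi(a_*,s_*)=\log Q-2+o(1)$.

The second case of (24) is $O(1)$. Together with (25), this shows that points with $a\ge1/2$ give smaller values. For $a\le1/2$,

$$\Phi(a,s)\le2\log(1+s)-\theta s+o(1).$$

The concave function $2\log(1+s)-\theta s$ is at most $\log Q-1-\log4+o(1)$ outside $[s_*/2,2s_*]$. These points also give smaller values.

On the remaining rectangle, use the variables $(a,u)$ with $u=s/s_*$. The Hessian of $f=\log(1+a^2+s_*^2u^2)-\log(1+a^2)$ converges uniformly to

$$\operatorname{diag}\left(-\frac{2(1-a^2)}{(1+a^2)^2},\,-\frac2{u^2}\right),$$

which is negative definite there. Hence $\Phi$ is concave on the rectangle for large $P$, and its stationary point is a global maximizer. Theorem 4 gives the converse for both channel models. ∎

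## C Proof of Theorem 3

Lemma 3 with $d=1$ gives achievability. For the converse, put $\rho=2P$ and define

$$\mu=\frac1{1+\rho},\qquad \varphi(x)=\log(1+x)-\mu x,\qquad c=\frac{\varphi(\rho)}2,\qquad \eta(x)=\frac{\varphi(\min\{x,\rho\})}2.$$

Then $c+\mu P=\frac12\log(1+2P)$. Define also

$$\vartheta=\frac\beta L,\qquad \gamma=\frac\vartheta{1-\vartheta},\qquad x_0=\frac{4c}{\rho\mu},\qquad \nu=\begin{cases}\rho\mu,&\rho\le3,\\(9+\rho)/16,&\rho>3,\end{cases}$$

$$\Gamma(x,y)=\log\frac{(1+x)(1+\beta y)}{1+x+\beta y}.$$

We show that the following condition is sufficient:

$$\nu\le\vartheta,\qquad \epsilon:=\frac{\rho(1+\rho)}{\gamma-\nu}\le\frac12,\qquad \Gamma(x_0,x_0)\ge2c(1+\epsilon). \tag{44}$$

*The condition holds in both stated cases.* For fixed $\beta>1/2$ and $\rho\to0$, we have $\nu,\epsilon\to0$, $2c\sim\rho^2/2$ and $\Gamma(x_0,x_0)\sim\beta\rho^2$.

For fixed $\rho<7$ and $\beta\to\infty$, we have $\vartheta\to1>\nu$, $\epsilon\to0$ and $\Gamma(x_0,x_0)\to\log(1+x_0)$. Here $x_0\ge4c$ and $0<c<0.61$. On that interval $\log(1+4c)>2c$, by concavity and the value at $0.61$.

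*Reduction of (6).* Take $\xi=0$, so that $\kappa=\sqrt\beta/L$ and $\omega^2=1-\vartheta$. Replace $a,\bar a,b$ by $\sqrt\beta\,a$, $\sqrt\beta\,\bar a$, $\sqrt{1-\vartheta}\,b$. Rescaling the argument of $\psi$ preserves admissibility. In the new variables the desired amplitude is $s=\vartheta\bar a+(1-\vartheta)b$. Choose

$$\psi(a)=\mu\vartheta a^2+\eta(a^2).$$

The function $a\mapsto\eta(a^2)$ is continuously differentiable. Its second derivative is $(1-a^2)/(1+a^2)^2-\mu$ for $a^2<\rho$, and zero for $a^2>\rho$. This is always at least $-2\mu\nu$. Since $\nu\le\vartheta$ and $\eta$ is concave and nonnegative, $\psi$ is admissible.

Put $x=s^2$ and $y=a^2$. Using $\vartheta\bar a^2+(1-\vartheta)b^2=s^2+\gamma(\bar a-s)^2$, inequality (6) becomes

$$\varphi(x)-\Gamma(x,y)\le c+\mu\gamma(\bar a-s)^2+\eta(\bar a^2)-\eta(y).$$

We have $\varphi(x)\le2\eta(x)$. The bound on the second derivative gives

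$$\eta(\bar a^2)+\mu\gamma(\bar a-s)^2\ge\eta(x)-\frac{x\,\eta'(x)^2}{\mu(\gamma-\nu)}.$$

It therefore suffices to prove

$$\eta(x)+\eta(y)-c+\frac{x\,\eta'(x)^2}{\mu(\gamma-\nu)}\le\Gamma(x,y). \tag{45}$$

*Proof of (45).* Let $\Delta=c-\eta$ and $u(x)=\sqrt{\Delta(x)/c}$. For $x\le\rho$, put $w=(1+x)/(1+\rho)\le1$. Then

$$\Delta=\tfrac12(w-1-\log w)\ge\tfrac14(1-w)^2,$$

and hence

$$\Delta'^2=\frac{(1-w)^2}{4(1+x)^2}\le\frac\Delta{(1+x)^2}=2\Delta\Delta''. \tag{46}$$

Thus $u$ is convex on $[0,\rho]$. It satisfies $u(0)=1$, $u'(0)=-1/x_0$, and $u=0$ on $[\rho,\infty)$. Consequently,

$$\min\{1,x/\rho\}\le1-u(x)\le\min\{1,x/x_0\}. \tag{47}$$

Write $u=u(x)$, $v=u(y)$ and $z=1-u-v$. Then

$$\eta(x)+\eta(y)-c=c\big[2(1-u)(1-v)-z^2\big].$$

By (46) and (47), the last term on the left of (45) is at most $\epsilon c(1-u)u^2$. Since $u=(1-v)-z$, we have $u^2\le2(1-v)+2z^2$. Because $\epsilon\le1/2$, the left side of (45) is therefore at most

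$$2c(1+\epsilon)(1-u)(1-v).$$

Finally, $\Gamma$ vanishes on both axes and is increasing and concave in each variable separately. By (47),

$$\Gamma(x,y)\ge\Gamma(x_0,x_0)\min\{1,x/x_0\}\min\{1,y/x_0\}\ge\Gamma(x_0,x_0)(1-u)(1-v).$$

Condition (44) now gives (45), and Theorem 4 completes the proof. ∎
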